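\documentclass[11pt,a4paper]{article}

\usepackage[hmargin=24mm,vmargin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{An Elementary Proof of the Dense Factorization Theorem\\
       for Countable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kabenyuk proved that in a countably infinite group any partial exact
factorization with finite nonempty factors can be completed so that
both factors have infinite intersection with each of countably many
given infinite sets. We give a short, self-contained proof of this
theorem. It rests on one identity for squares and the pigeonhole
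principle. Ramsey's theorem, amenability, and Neumann's covering lemma
are not needed.
\end{abstract}

\section*{Introduction}

Two subsets $A,B$ of a group factorize it exactly if each element can
be written as $ab$, with $a\in A$ and $b\in B$, in one and only one way.
For background on such decompositions, see~\cite{SzaboSands}.
When the group carries a topology, it is natural to ask whether both
subsets can be dense.

Protasov and Slobodianiuk~\cite{PS} showed that they can if the group
has uncountable cardinality $\kappa$, the topology has weight at most
$\kappa$, and all nonempty open sets have cardinality $\kappa$.
For countable groups they settled several special cases and raised
the general question. Even the existence of an exact factorization
of a countably infinite group into two infinite sets was open until
recently. It was established by Di~Siena~\cite{DiSiena};
see~\cite{K1} for the history of that problem.

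Kabenyuk~\cite{K1} answered the question of~\cite{PS} by proving
Theorem~\ref{thm:main} below. He reduced it to a statement called
condition~(R): finitely many right translates of distinct fibers of the
squaring map, taken over nonidentity elements, miss infinitely many
points of the group. For amenable groups he obtained (R) from Ramsey's
theorem and an invariant mean. He then used Neumann's lemma and the
FC-center to show that a counterexample would have to be amenable.
His subsequent paper~\cite{K2}, on discrete and thin factors, contains
a Haar measure argument for precompact groups, but relies
on~\cite{K1} for arbitrary groups.

We prove Theorem~\ref{thm:main} in full by a direct argument for (R)
that requires no information about the structure of the group.
The passage from (R) to the theorem is the one in~\cite{K1}, and we
include it to make the proof complete.

The idea is to regard the union of the translated fibers as the image of
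a single partially defined map, $u\mapsto u\,t(u^2)$, and to iterate
this map. The new step is Lemma~\ref{lem:bounded}: the orbits that leave
the domain do so within a bounded number of steps. Tracing orbits
backwards, we find at least as many points outside the image as outside
the domain, and the latter are easily seen to be infinite in number.

\section{Main result and notation}

Let $G$ be a group with identity $e$, and let $C_G(w)$ be the
centralizer of an element $w$. For $A,B\subseteq G$, we say that $AB$
is a \emph{partial exact factorization} if different pairs
$(a,b)\in A\times B$ have different products $ab$. It is an
\emph{exact factorization of $G$} if these products also exhaust $G$.

\begin{theorem}[{Kabenyuk~\cite[Theorem~1.1]{K1}}]\label{thm:main}
Suppose that $G$ is a countably infinite group, $\mathcal X$ is a finite
or countable family of infinite subsets of $G$, and $A_0B_0$ is a
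partial exact factorization whose factors are finite and nonempty.
Then there is an exact factorization $G=AB$ with infinite factors
$A\supseteq A_0$ and $B\supseteq B_0$ such that $A\cap X$ and $B\cap X$
are infinite for all $X\in\mathcal X$.
\end{theorem}

Given a finite set $S\subseteq G$ and a map $t\colon S\to G$, put
\begin{equation}\label{eq:phi}
 \sqrt S=\{u\in G:u^2\in S\},\qquad
 \varphi\colon\sqrt S\to G,\quad \varphi(u)=u\,t(u^2).
\end{equation}
The image of $\varphi$ is
\[
 \varphi(\sqrt S)=\bigcup_{h\in S}\{u\in G:u^2=h\}\,t(h),
\]
so the condition introduced in~\cite[Definition~1.2]{K1} takes the
following form.

\begin{definition}
Condition \textup{(R)} holds in an infinite group $G$ if
$G\setminus\varphi(\sqrt S)$ is infinite for all finite
$S\subseteq G\setminus\{e\}$ and all maps $t\colon S\to G$.
\end{definition}

Sections~\ref{sec:squares} and~\ref{sec:orbits} show that (R) always
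holds. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:construction}.

\section{Two observations on squares}\label{sec:squares}

\subsection{An algebraic identity}

Any two elements $x,w$ of a group satisfy
\begin{equation}\label{eq:identity}
 xwx^{-1}=(xw)^2\,w^{-1}x^{-2}.
\end{equation}
The following consequence is essentially a lemma of Leemann and
de~la~Salle~\cite[Lemma~4.3]{LdlS}; compare also~\cite[Lemma~2.2]{K1}.

\begin{lemma}\label{lem:subgroup}
If $u,v\in G$ and $u^2=v^2$, then $\{w\in G:(uw)^2=(vw)^2\}$ is a
subgroup of $G$.
\end{lemma}

\begin{proof}
By~\eqref{eq:identity}, the equality $(uw)^2=(vw)^2$ is equivalent to
$uwu^{-1}=vwv^{-1}$. Hence the set in question is $C_G(v^{-1}u)$.
\end{proof}

\subsection{Elements with squares outside a finite set}

The next lemma is the case of (R) in which $t$ is identically $e$.
A similar argument, with Haar measure in place of cardinality, is used
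in~\cite[Lemma~2]{K2}.

\begin{lemma}\label{lem:outside}
If $G$ is infinite and $S\subseteq G\setminus\{e\}$ is finite, then
$G\setminus\sqrt S$ is infinite.
\end{lemma}

\begin{proof}
We may assume that $G$ has only finitely many squares, since otherwise
infinitely many of them lie outside $S$. By~\eqref{eq:identity}, each
element then has finitely many conjugates. So the centralizer of any
finite set has finite index and is therefore infinite. This allows us
to choose, one after another, distinct pairwise commuting elements
$z_1,z_2,\ldots$\,. For some $m$, there are infinitely many $n$ with
$z_n^2=z_m^2$. For all these $n$ we have $(z_nz_m^{-1})^2=e\notin S$.
\end{proof}

\section{Orbits and condition (R)}\label{sec:orbits}

\subsection{The length of a terminating orbit}

Let $S$, $t$, and $\varphi$ be as in~\eqref{eq:phi}.
The \emph{orbit} of $u\in G$ is the sequence
\[
 u_0=u,\qquad u_{i+1}=\varphi(u_i)=u_i\,t(u_i^2),
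\]
continued for as long as $u_i^2\in S$. If a term $u_n$ with
$u_n^2\notin S$ is reached, we say that the orbit \emph{terminates} at
$u_n$ and has \emph{length} $n$; the value $n=0$ is allowed.
For $S'\subseteq S$, an \emph{$S'$-orbit} is an orbit formed with the
restriction of $t$ to $S'$. The $S'$-orbit of $u$ is an initial segment
of its orbit.

\begin{lemma}\label{lem:bounded}
For fixed $S$ and $t$, the lengths of the terminating orbits are bounded.
\end{lemma}

\begin{proof}
We use induction on $|S|$. If $S$ is empty, all orbits have length $0$.
Otherwise, the induction hypothesis gives an integer $k$ that exceeds
the length of every terminating $(S\setminus\{h\})$-orbit, for every
$h\in S$.

Consider a terminating orbit $u=u_0,u_1,\ldots,u_n$ of length $n>k$. Then
\begin{equation}\label{eq:all}
 \{u_0^2,\ldots,u_{k-1}^2\}=S.
\end{equation}
Indeed, if some $h\in S$ were missing, the $(S\setminus\{h\})$-orbit of
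$u$ would have length between $k$ and $n$, contrary to the choice of $k$.

We claim that the list $(u_0^2,\ldots,u_k^2)$ determines $n$.
Let $v=v_0,v_1,\ldots$ be an orbit with $v_i^2=u_i^2$ for
$0\le i\le k$. By Lemma~\ref{lem:subgroup},
\[
 H=\{w\in G:(uw)^2=(vw)^2\}
\]
is a subgroup. Put $w_0=e$ and $w_{i+1}=w_i\,t(u_i^2)$ for $i<n$, so that
$u_i=uw_i$. For $i\le k$ we also have $v_i=vw_i$, and hence $w_i\in H$.
Thus $t(u_i^2)=w_i^{-1}w_{i+1}\in H$ for $i<k$, and~\eqref{eq:all} gives
$t(S)\subseteq H$. It follows that $w_i\in H$ for all $i\le n$, that is,
\[
 (vw_i)^2=u_i^2\qquad(0\le i\le n).
\]
Therefore $\varphi(vw_i)=vw_i\,t(u_i^2)=vw_{i+1}$ for $i<n$, while
$(vw_n)^2\notin S$. So the orbit of $v$ is $vw_0,\ldots,vw_n$, and it
too has length $n$. This proves the claim.

There are at most $|S|^{k+1}$ possible lists, so only finitely many
lengths $n>k$ occur.
\end{proof}

\subsection{Proof of condition (R)}

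We now follow chains of preimages, as in the usual proof of the
Cantor--Bernstein theorem.

\begin{theorem}\label{thm:R}
For any group $G$, any finite $S\subseteq G$, and any $t\colon S\to G$,
\[
 |G\setminus\varphi(\sqrt S)|\ge|G\setminus\sqrt S|.
\]
In particular, \textup{(R)} holds in all infinite groups.
\end{theorem}

\begin{proof}
Let $z\in G\setminus\sqrt S$. The orbit of $z$ itself terminates at $z$.
By Lemma~\ref{lem:bounded}, among all orbits terminating at $z$ there is
a longest one; let $x_z$ be its initial term. Then
$x_z\notin\varphi(\sqrt S)$, since a preimage of $x_z$ would begin a
longer orbit terminating at $z$. An orbit is determined by its initial
term, so the map $z\mapsto x_z$ is injective. This proves the inequality,
and (R) follows from Lemma~\ref{lem:outside}.
\end{proof}

\begin{example}
It matters that the translation applied to $u$ depends only on $u^2$.
Consider the map on $\mathbb Z\setminus\{0\}$ that fixes the negative
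integers and subtracts $1$ from the positive ones. It also consists of
finitely many translations, but it has arbitrarily long orbits
terminating at $0$, and its image is all of $\mathbb Z$.
\end{example}

\section{Construction of the factorization}\label{sec:construction}

\subsection{Enlarging the factors}

This section follows~\cite[Section~5]{K1}. The stepwise construction
goes back to~\cite{PS}, and the adjunction of the pair $x$, $x^{-1}g$ is
credited in~\cite{K1} to Di~Siena~\cite{DiSiena}.

\begin{lemma}\label{lem:extension}
Suppose that $G$ is infinite, $A,B\subseteq G$ are finite and nonempty,
and $AB$ is a partial exact factorization.
\begin{enumerate}
\item[\textup{(i)}] If $x\notin ABB^{-1}$, then $x\notin A$ and
 $(A\cup\{x\})B$ is a partial exact factorization.
\item[\textup{(ii)}] If $y\notin A^{-1}AB$, then $y\notin B$ and
 $A(B\cup\{y\})$ is a partial exact factorization.
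\item[\textup{(iii)}] If $g\notin AB$, then for infinitely many $x\in G$
 the product $(A\cup\{x\})(B\cup\{x^{-1}g\})$ is a partial exact
 factorization. This product contains $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses of (i) and (ii) say that $xB\cap AB=\varnothing$ and
$Ay\cap AB=\varnothing$, respectively, and both conclusions follow.

For (iii), put
\[
 S=ABg^{-1},\qquad t(abg^{-1})=gb^{-1}\quad(a\in A,\ b\in B).
\]
The map $t$ is well defined because $ab$ determines $b$, and $e\notin S$
because $g\notin AB$. By Theorem~\ref{thm:R}, infinitely many elements
$x$ lie outside $\varphi(\sqrt S)$. All but finitely many of them also
satisfy $x\notin ABB^{-1}$ and $y:=x^{-1}g\notin A^{-1}AB$.
Fix such an $x$.

It suffices to check that $AB$, $xB$, $Ay$, and $\{xy\}=\{g\}$ are
pairwise disjoint. The set $AB$ misses the other three by the conditions
on $x$, $y$, and $g$. The element $xy$ lies in neither $xB$ nor $Ay$,
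since $y\notin B$ and $x\notin A$. Finally, suppose that $xb=ay$ with
$a\in A$ and $b\in B$. Then $u:=ax^{-1}=xbg^{-1}$ satisfies
\[
 u^2=(ax^{-1})(xbg^{-1})=abg^{-1}\in S,\qquad
 \varphi(u)=ugb^{-1}=x,
\]
contrary to the choice of $x$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the elements of $G$ as $g_0,g_1,\ldots$, and list the sets in
$\mathcal X\cup\{G\}$ as $X_0,X_1,\ldots$, repeating each set infinitely
often. Given a partial exact factorization $A_nB_n$ with finite nonempty
factors, we obtain $A_{n+1}B_{n+1}$ by three successive applications of
Lemma~\ref{lem:extension}. By (i), add a new point of $X_n$ to the left
factor. By (ii), add a new point of $X_n$ to the right factor. Both steps
are possible because $X_n$ is infinite and only finitely many points are
forbidden. Then, unless $g_n$ is already in the product, use (iii) to
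bring it in.

Let $A$ and $B$ be the unions of the increasing sequences $(A_n)$ and
$(B_n)$. Their product contains every $g_n$. Any two pairs in $A\times B$
belong to a common $A_n\times B_n$, so distinct pairs have distinct
products. Each factor receives infinitely many points from each set in
$\mathcal X\cup\{G\}$, which gives the remaining assertions.
\end{proof}

\subsection{Topological consequences}

We recover the answer given in~\cite{K1} to the question of~\cite{PS}.

\begin{corollary}
Suppose that a countably infinite group $G$ carries a topology of
countable weight with no finite nonempty open sets. Then each partial
exact factorization with finite nonempty factors can be completed to an
exact factorization of $G$ whose factors are infinite and dense.
This applies, in particular, when $G$ is a nondiscrete Hausdorff left
topological group of countable weight.
\end{corollary}

\begin{proof}
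Apply Theorem~\ref{thm:main} to the nonempty sets of a countable base.
A nondiscrete left topological group is homogeneous and so has no
isolated points. If it is also Hausdorff, it has no finite nonempty
open sets.
\end{proof}

\bigskip
\noindent\textbf{Use of AI.}
The argument and the text of this note were produced by an AI model.

\end{document}
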